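\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bN}{\mathbf{N}}

\begin{document}

\title{\Large Li--Yau inequalities with optimal coefficient on
quasi-transitive graphs of polynomial growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\noindent\textbf{Abstract}: {\em
The hexagonal lattice and the discrete Heisenberg group fail the curvature
conditions that give Li--Yau inequalities on graphs. We prove that every
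quasi-transitive graph of polynomial growth nevertheless satisfies a Li--Yau
inequality, and we identify the optimal coefficient of the gradient term by a
finite dimensional formula. In particular, the inequality of Bauer, Horn, Lin,
Lippner, Mangoubi and Yau holds with its original coefficient on the hexagonal
lattice and on every Cayley graph of a nilpotent group.}}

\tableofcontents

\section{Introduction}

Li and Yau \cite{LY} proved that positive solutions of the heat equation on a
complete $n$-manifold of non-negative Ricci curvature satisfy
$|\nabla\log u|^2-\partial_t\log u\le n/2t$. Their proof uses the chain rule,
which fails on graphs. Bauer, Horn, Lin, Lippner, Mangoubi and Yau \cite{BHL}
overcame this with a curvature condition $CDE(n,0)$, under which
\begin{equation}\label{sqrt}
\frac{\Gamma(\sqrt u)}{u}-\frac{\partial_t\sqrt u}{\sqrt u}\le\frac Ct .
\end{equation}
Here $\Gamma$ is the carr\'e du champ. Logarithmic versions, such as
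$-\Delta\log u\le C/t$, were obtained under related conditions by M\"unch
\cite{Mu} and by Dier, Kassmann and Zacher \cite{DKZ}. A Li--Yau estimate on
graphs also appears in the recent study of log-Harnack inequalities
\cite{DLZ}.

The condition $CDE(n,0)$ holds on abelian Cayley graphs, but it sees only balls
of radius two. At that scale the hexagonal lattice and the standard Cayley
graph of the discrete Heisenberg group look like regular trees, so it fails on
both. Lippner and Liu \cite{LL} argued that the hexagonal lattice, and more
generally Cayley graphs of virtually abelian groups, should still satisfy a
Li--Yau estimate. They proved one, with an auxiliary gradient, for solutions
$v+\sqrt k$ where $0\le v\le1$ and $k$ is the index of an abelian subgroup.
These solutions are bounded away from zero, so the heat kernel is excluded. To
our knowledge the problem for all positive solutions has remained open.

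We solve it for all quasi-transitive graphs of polynomial growth, and no other
quasi-transitive graph can satisfy such an estimate. We also determine the
threshold for the coefficient of the gradient term. It equals $1$ for nilpotent
groups, lies in $[3/4,1)$ for the hexagonal lattice, and can be arbitrarily
small for virtually abelian groups.

The closest work in the continuous setting is that of Baudoin and Yang
\cite{BY}. For strongly local Dirichlet forms they derive a Li--Yau inequality,
with some coefficient, from interior Harnack and gradient estimates. This
covers Lie groups of polynomial growth. Section \ref{sec:local} is a discrete
counterpart of that principle, with two differences: the ratio of neighbouring
values of a solution may be unbounded, and the loss in the coefficient must be
arbitrarily small. To find the coefficient we apply the arguments of Margulis
\cite{Ma} and of Kor\'anyi and Taylor \cite{KT} on minimal positive solutions to
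ultralimits of rescaled solutions. On a fixed space with a nilpotent action,
the positive eigenfunctions are described in \cite{LP} and \cite{Ri}.

\section{Li--Yau inequalities on graphs}

Let $V$ be a connected, locally finite graph with symmetric weights $w_{xy}$,
positive exactly when $x\sim y$. Put $m(x)=\sum_yw_{xy}$ and
$p(x,y)=w_{xy}/m(x)$. We assume that $p(x,y)\ge\alpha$ whenever $x\sim y$, for
some $\alpha\in(0,\frac12]$. Let
\[
\Delta f(x)=\sum_yp(x,y)(f(y)-f(x)),\qquad
\Gamma(f)(x)=\frac12\sum_yp(x,y)(f(y)-f(x))^2 .
\]
We write $P_t=e^{t\Delta}$, and $k_t(x,y)$ for its kernel with respect to $m$.
With $\psi(r)=r-1-\log r\ge0$, define for $f>0$ and $\beta\in(0,1]$
\begin{align*}
\Psi(f)(x)&=\sum_yp(x,y)\,\psi\Big(\frac{f(y)}{f(x)}\Big)
 =\Big(\frac{\Delta f}{f}-\Delta\log f\Big)(x),\\
\D_\beta f&=\beta\Psi(f)-\frac{\Delta f}f
 =-(1-\beta)\frac{\Delta f}f-\beta\Delta\log f .
\end{align*}
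As in \cite{DKZ,Mu}, $\Psi(f)$ plays the role of $|\nabla\log f|^2$.

Let $B(x,R)$ be the closed ball for the graph distance $d$, and let
$Q(t,x,R)=[t-R^2,t]\times B(x,R)$. A \emph{solution} on $I\times B(x,R)$ is a
continuous function $u$ on $I\times B(x,R+1)$ with $\partial_tu=\Delta u$ on
$I\times B(x,R)$. Sign conditions and the supremum norm $\|u\|$ refer to the
larger set. For a positive solution,
$\D_\beta u=\beta\Psi(u)-\partial_t\log u$.

\begin{definition}
The graph satisfies $LY(\beta)$ if there is a constant $C$ such that
\begin{itemize}
\item[(a)] $\D_\beta u(t,x)\le C/R^2$ for every $R\ge1$ and every positive
solution on $Q(t,x,R)$;
\item[(b)] $\D_\beta u\le C/t$ for every positive solution on
$(0,\infty)\times V$.
\end{itemize}
\end{definition}

\begin{rem}\label{forms}
We compare $LY(\beta)$ with \eqref{sqrt}, using the identity
\[
\frac{\psi(s^2)}{(s-1)^2}=1+2\int_0^1\frac{\theta\,d\theta}{1+\theta(s-1)} .
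\]
The right-hand side exceeds $1$ and decreases in $s$.
\begin{itemize}
\item[(i)] We have $2\Gamma(\sqrt u)/u\le\Psi(u)$. So $LY(\beta)$ implies
\eqref{sqrt} with $\beta\Gamma$ in place of $\Gamma$.
\item[(ii)] Let $\beta_0(\alpha)=(\alpha^{-1}-1)^2/\psi(\alpha^{-2})<1$. Then
$LY(\beta_0(\alpha))$ implies \eqref{sqrt} itself. Indeed, the left-hand side of
\eqref{sqrt} equals $1-\sum_yp(x,y)\sqrt{u(y)/u(x)}$. If it is positive, all the
square roots are at most $\alpha^{-1}$. In that case
$2\Gamma(\sqrt u)/u\le\beta_0\Psi(u)$, and the left-hand side is at most
$\frac12\D_{\beta_0}u$.
\end{itemize}
\end{rem}

The next statement expresses the convexity of $f\mapsto f\D_\beta f$.
Convexity of this kind is also used in \cite{LL}; we need the exact remainder.

\begin{proposition}\label{linear}
Fix $x\in V$, $a\in\R$ and a function $u>0$. Then
\[
\Lambda(f)=f(x)\big[a-\D_\beta f+\beta\Psi(f/u)\big](x),\qquad f>0,
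\]
is linear in $f$. In particular, the inequality $\D_\beta f(x)\le0$ is preserved
by finite positive combinations.
\end{proposition}

\begin{proof}
The terms $\Delta\log f$ cancel, leaving
\[
\Lambda(f)=\big[af+(1-\beta)\Delta f+\beta u\Delta(f/u)
+\beta f\Delta\log u\big](x).
\]
For the last claim take $a=0$ and $u=\sum f_i$. Then
$-u\D_\beta u=\Lambda(u)=\sum\Lambda(f_i)\ge0$ at $x$.
\end{proof}

We use Delmotte's Harnack inequality in continuous time \cite{De}. The loops
assumed there can always be added, since this only rescales time.

\begin{theorem}\label{delmotte}
Suppose that $V$ is infinite and satisfies volume doubling and the
scale-invariant $L^2$ Poincar\'e inequality. There are $C_H,R_0$ such that, for
$R\ge R_0$, every non-negative solution on $Q(t,x,R)$ satisfies
\begin{equation}\label{phi}
\sup_{[t-\frac34R^2,\,t-\frac12R^2]\times B(x,R/2)}u\ \le\
C_H\inf_{[t-\frac14R^2,\,t]\times B(x,R/2)}u .
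\end{equation}
\end{theorem}

\begin{rem}\label{chain}
On any graph, a non-negative solution satisfies, at each vertex $x$ where the
equation holds,
\begin{equation}\label{elem}
\partial_tu\ge-u,\qquad
u(t,x)\ge\alpha\int_s^te^{-(t-\sigma)}u(\sigma,y)\,d\sigma\quad(y\sim x).
\end{equation}
Together with \eqref{phi}, this has two standard consequences.
\begin{itemize}
\item[(i)] There is $C_1\ge1$ such that every non-negative solution on
$Q(t,x,R)$ satisfies $u(t-s,x)\le C_1u(t,x)$ for $0\le s\le R^2/2$. Use
\eqref{phi} with radius $\sqrt{2s}$ if this is at least $R_0$, and \eqref{elem}
otherwise.
\item[(ii)] Let $\rho\ge1$ and $\tau\ge\tau_0>0$. Every non-negative solution on
$Q(t,x,2\rho\sqrt\tau)$ satisfies $u(s,y)\le C(\rho,\tau_0)u(t,x)$ when
$d(x,y)\le\rho\sqrt\tau$ and $\tau/\rho\le t-s\le\rho\tau$. For large $\tau$,
apply \eqref{phi} $\lceil16\rho^3\rceil$ times along a geodesic. For bounded
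$\tau$, apply \eqref{elem} along it.
\end{itemize}
\end{rem}

The following iteration will be used twice.

\begin{lemma}\label{iterate}
Let $a:[1,\infty)\to[0,\infty)$ be non-increasing, let $\delta\in(0,1)$ and put
$\eta=\delta/2$. If
$a(R)\le\max\{(1-\delta)\,a((1-\eta)R),\,M/R^2\}$ for all $R\ge2$, then
$R^2a(R)\le\max\{M,4a(1)\}$ for all $R\ge1$.
\end{lemma}

\begin{proof}
Since $1-\delta\le(1-\eta)^2$, the function $F(R)=R^2a(R)$ satisfies
$F(R)\le\max\{F((1-\eta)R),M\}$. Iterate until the radius lies in $[1,2)$.
\end{proof}

\begin{proposition}\label{time}
Assume \eqref{phi}. There is $C$ such that, for all $R>0$, every non-negative
solution on $Q(t,x,R)$ satisfies $\partial_tu(t,x)\ge-CR^{-2}u(t,x)$.
Consequently every solution on $Q(t,x,R)$ satisfies
$|\partial_tu(t,x)|\le2CR^{-2}\|u\|$.
\end{proposition}

\begin{proof}
Let $a(R)\in[0,1]$ be the least constant such that
$\partial_tu+a(R)u\ge0$ at $(t,x)$, for all $t,x$ and all non-negative solutions
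on $Q(t,x,R)$. Put $\delta=1/(2C_1)$, $\eta=\delta/2$ and $a'=a((1-\eta)R)$.
Choose $M\ge4/\eta^2$ with $C_1e^{-\eta^2M/8}\le\frac12$.

Suppose that $a(R)>M/R^2$. Then $a'>M/R^2$ and $\eta R\ge2$. If $u$ is a
non-negative solution on $Q(0,x,R)$, then $v=\partial_tu+a'u$ is a non-negative
solution on $Q(0,x,\eta R/2)$. With $s=\eta^2R^2/8$, Remark \ref{chain}(i) gives
\[
u(0,x)=e^{-a's}u(-s,x)+\int_0^se^{-a'\sigma}v(-\sigma,x)\,d\sigma
\le\frac12u(0,x)+\frac{C_1}{a'}v(0,x).
\]
Thus $v(0,x)\ge\delta a'u(0,x)$, so $a(R)\le(1-\delta)a'$. Lemma \ref{iterate}
gives the first claim, which is trivial for $R\le1$. For the second, apply the
first to $\|u\|\pm u$.
\end{proof}

\section{Quasi-transitive setting and main result}

\paragraph{\textit{The Graph:}}
We call $V$ \emph{quasi-transitive} if its group of weight-preserving
automorphisms has finitely many orbits. The weights of edges are then bounded
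above and below. Unless stated otherwise, $V$ is now infinite,
quasi-transitive and of polynomial growth. We fix a vertex $o$.

\paragraph{\textit{The Nilpotent Group:}}
By the theorems of Gromov, Trofimov and Losert \cite{Gr,Tr,Lo}, the automorphism
group has a closed subgroup $N$ of finite index with a compact open normal
subgroup $K$ such that $N/K$ is finitely generated and nilpotent. In what
follows $N$ may be any closed group of weight-preserving automorphisms with
finitely many orbits and such a subgroup $K$. The orbits of $K$ have bounded
diameter, and vertex stabilisers have finite image in $N/K$. Let $F\ni o$ be a
set of representatives of the $N$-orbits.

The graph is roughly isometric to $N/K$. Hence $|B(x,r)|\asymp(1+r)^\gamma$ for
an integer $\gamma$, and the scale-invariant Poincar\'e inequality holds (see
\cite{CS,Wo}). Theorem \ref{delmotte} therefore applies.

\paragraph{\textit{Floquet Solutions:}}
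Let $\Xi=\mathrm{Hom}(N/K,\R)$, a finite dimensional space. For $\xi\in\Xi$, the
functions with $f(gx)=e^{\xi(g)}f(x)$ for all $g\in N$ form a copy of $\R^F$. On
it $I+\Delta$ acts as an irreducible non-negative matrix. By the
Perron--Frobenius theorem there is exactly one such function $h_\xi$ with
\[
h_\xi>0,\qquad h_\xi(o)=1,\qquad \Delta h_\xi=\lambda(\xi)h_\xi
\]
for some $\lambda(\xi)\in\R$. Both $h_\xi|_F$ and $\lambda(\xi)$ are analytic in
$\xi$, with $h_0=1$ and $\lambda(0)=0$. We call $e^{\lambda(\xi)t}h_\xi$ a
\emph{Floquet solution}. Proposition \ref{time} shows that $\lambda\ge0$, so
$\lambda(\xi)=O(|\xi|^2)$ near $0$. Define
\begin{equation}\label{betastar}
\beta_*=\max\big\{\beta\in[0,1]:\ \beta\Psi(h_\xi)(x)\le\lambda(\xi)
\text{ for all }\xi\in\Xi,\ x\in F\big\}.
\end{equation}

Our main result says that Floquet solutions determine the threshold.

\begin{theorem}\label{main}
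Let $V$ be an infinite quasi-transitive graph of polynomial growth. Then
$\beta_*>0$. The inequality $LY(\beta)$ holds for every $\beta\in(0,\beta_*)$
and fails for every $\beta\in(\beta_*,1]$.
\end{theorem}

We give three consequences. The first includes all Cayley graphs of infinite
virtually abelian groups.

\begin{corollary}
An infinite quasi-transitive graph satisfies $LY(\beta)$ for some $\beta>0$ if
and only if it has polynomial growth.
\end{corollary}

\begin{proof}
Assume $LY(\beta)$. Then $t^Ck_t(x,x)$ is non-decreasing. By \cite[Section
5]{BHL}, the estimate in Remark \ref{forms}(i) implies $u(t,x)\le C'u(2t,y)$
when $d(x,y)\le\sqrt t$. Hence, for $t\ge1$,
\[
1\ge\sum_{y\in B(x,\sqrt t)}k_{2t}(x,y)m(y)\ge c\,t^{-C}|B(x,\sqrt t)| .
\]
The converse is Theorem \ref{main}.
\end{proof}

\begin{corollary}
Let $G$ be a nilpotent group of class at most $c$, finite or infinite,
generated by $s_1,\dots,s_n$, and let
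\[
\Delta f(x)=\frac1{2n}\sum_{i=1}^n\big(f(xs_i)+f(xs_i^{-1})-2f(x)\big).
\]
Then $LY(\beta)$ holds for every $\beta<1$, with $C=C(\beta,n,c)$, and
\eqref{sqrt} holds with $C=C(n,c)$.
\end{corollary}

\begin{proof}
Solutions lift to the free nilpotent group of rank $n$ and class $c$, so it is
enough to treat that group. Take $N=G$. Then $h_\xi=e^\xi$ and
$\Delta\log h_\xi=0$, so $\Psi(h_\xi)=\lambda(\xi)$ and $\beta_*=1$. Remark
\ref{forms}(ii) gives \eqref{sqrt}.
\end{proof}

\begin{corollary}
On the hexagonal lattice with unit weights, $\frac34\le\beta_*<1$ and
\eqref{sqrt} holds.
\end{corollary}

\begin{proof}
Take for $N$ the translations. Let $b_1,b_2,b_3$ be the three bond vectors at a
vertex, which sum to zero, and put $E_\pm=\frac13\sum_je^{\pm\xi\cdot b_j}$. The
$2\times2$ eigenvalue problem gives
\[
1+\lambda(\xi)=\sqrt{E_+E_-},\qquad
\Psi(h_\xi)=\lambda(\xi)\pm\tfrac12\log(E_+/E_-),
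\]
with one sign for each sublattice. In general $E_+\ne E_-$, so $\beta_*<1$.
Newton's inequalities give $E_\pm\le E_\mp^2$, and hence
\[
\tfrac12|\log(E_+/E_-)|\le\tfrac16\log(E_+E_-)
=\tfrac13\log(1+\lambda)\le\lambda/3 .
\]
So $\beta_*\ge\frac34$. Since $\beta_0(\frac13)=4/(8-2\log3)<0.7$, Remark
\ref{forms}(ii) applies.
\end{proof}

\begin{rem}
The threshold can be arbitrarily small. The following is a discrete version of
an example on $\R^n\rtimes SO(n)$ in \cite{BY}. For $n\ge3$, consider the Cayley
graph of $\Z^n\rtimes\Z/n\Z$ in which $(z,i)$ is joined to $(z\pm e_i,i)$ and
$(z,i\pm1)$. On functions $e^{\xi z_1}f(i)$, the operator $\Delta$ acts as a
Laplacian on the cycle plus the potential $v\mathbf 1_{\{i=1\}}$, where
$v=\frac12(\cosh\xi-1)$. Thus $\lambda=v/n+O(v^2)$, while $\Psi(h_\xi)\ge v$ where
$i=1$. Hence $\beta_*\le1/n$.
\end{rem}

\begin{rem}
The endpoint $\beta=\beta_*$ can fail. In the discrete Heisenberg group, the
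generators $a,b$ send $(i,j,l)$ to $(i+1,j,l+j)$ and $(i,j+1,l)$. Suppose that
$-\Delta\log k_t(o,\cdot)\le M$ for some $t>0$, where $o=(0,0,0)$. Let
$\nu_\xi\propto e^{\xi i}k_t(o,\cdot)$ be the law at time $t$ of the walk in
which $a^{\pm1}$ has rate $e^{\pm\xi}/4$ and $b^{\pm1}$ has rate $1/4$. Then
also $-\Delta\log\nu_\xi\le M$, that is,
$\nu_\xi(x)\le e^M\prod_s\nu_\xi(xs)^{1/4}$. Summing over $A=\{j=l=0\}$ and using
H\"older's inequality gives
\[
e^{-t/2}\le\nu_\xi(A)\le e^M\nu_\xi(\{j=1,\ l=0\})^{1/4}.
\]
Condition on the $b^{\pm1}$-jumps. If $j=1$ at time $t$, the $a$-jumps after the
last of them add to $l$ an independent Poisson variable whose mean tends to
infinity with $\xi$. So the right-hand side tends to $0$, a contradiction. Thus
$LY(1)$ fails although $\beta_*=1$.

We do not determine for which graphs the endpoint holds. Also, our proof uses
compactness and gives no explicit value for $C$.
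\end{rem}

\section{Results at interior times}\label{sec:interior}

Here we prove the estimate with coefficient $\beta_*$ at times after which the
solution continues without growing much.

\begin{theorem}\label{interior}
For all $\varepsilon,\tau_0>0$ there is $L\ge1$ with the following property. If
$\tau\ge\tau_0$ and $u$ is a positive solution on $Q(t+\tau,x,L\sqrt\tau)$ with
$u(t+\tau,x)\le e\,u(t,x)$, then $\D_{\beta_*}u(t,x)\le\varepsilon/\tau$.
\end{theorem}

There are three steps. The first is a gradient bound for solutions of either
sign, a local form of the bound of Hebisch and Saloff-Coste \cite{HS} for
Cayley graphs.

\begin{lemma}\label{gradient}
There is $C$ such that every solution on $Q(t,x,R)$ satisfies
$|u(t,y)-u(t,x)|\le CR^{-1}\|u\|$ for $y\sim x$.
\end{lemma}

\begin{proof}
For large $s$, \eqref{phi} gives $k_s(x,x)\le C_Hk_{4s}(x,z)$ for
$z\in B(x,\sqrt s)$. Summing over $z$, we get $k_s(x,x)\le Cs^{-\gamma/2}$ for
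$s\ge1$. Put $q(x)=k_{2s}(x,x)$. By the semigroup property and the spectral
theorem,
\[
\sum_yp(x,y)\|k_s(x,\cdot)-k_s(y,\cdot)\|_{\ell^2(m)}^2
=\Delta q(x)-2\partial_tk_t(x,x)\big|_{t=2s}
\le\Delta q(x)+\frac2sk_s(x,x).
\]
All terms are $N$-invariant. The walk projects to an irreducible chain on the
finite set of orbits, and $\Delta q$ has mean zero under its stationary law. So
the left-hand side is at most $Cs^{-1-\gamma/2}$ at every $x$.

Let $g(R)\le2$ be the supremum of $|u(0,y)-u(0,x)|$ over $x\sim y$ and solutions
on $Q(0,x,R)$ with $\|u\|\le1$. Take such a $u$. Let $\theta\le\frac14$,
$R\ge1/\theta$, $s=\theta^2R^2$ and $f=u(-s,\cdot)\mathbf 1_{B(x,R+1)}$. The
Cauchy--Schwarz inequality gives $|P_sf(y)-P_sf(x)|\le C_\theta/R$.

Put $v(t)=u(t)-P_{t+s}f$ for $-s\le t\le0$ and $v(t)=0$ for $t<-s$. This is a
solution on $(-\infty,0]\times B(x,R)$ with $\|v\|\le2$. By Proposition
\ref{time}, $|v|\le C'\theta^2$ on $[-s,0]\times B(x,R/2)$, where $C'$ does not
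depend on $\theta$. Therefore
\[
g(R)\le C_\theta/R+C'\theta^2g(\theta R).
\]
Fix $\theta$ with $C'\theta\le\frac12$. Then
$Rg(R)\le C_\theta+\frac12\theta R\,g(\theta R)$ for $R\ge1/\theta$, so $Rg(R)$
is bounded.
\end{proof}

\begin{corollary}\label{positive}
$\beta_*>0$.
\end{corollary}

\begin{proof}
Let $h=h_\xi$ and $\lambda=\lambda(\xi)$. Suppose first that
$\lambda\le\lambda_0$, a small constant. Take $R=\lambda^{-1/2}$, or let
$R\to\infty$ if $\lambda=0$. Applied to $e^{\lambda t}h$, \eqref{phi} gives
$h\le Ch(x)$ on $B(x,2R)$. Lemma \ref{gradient} then gives
$|h(y)/h(x)-1|\le C\sqrt\lambda\le\frac12$ for $y\sim x$, so
$\Psi(h)\le C\lambda$.

If $\lambda\ge\lambda_0$, use $(1+\lambda)h(y)\ge\alpha h(x)$ for $y\sim x$. It
gives $\Psi(h)\le\lambda+\log((1+\lambda)/\alpha)\le C\lambda$.
\end{proof}

The second step is to construct a space of limits of rescaled solutions, using
ultralimits as in \cite{DW}. Fix a sequence $\tau_n\ge\tau_0$, put
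$R_n=\sqrt{\tau_n}$, and fix a non-principal ultrafilter $\omega$. All limits in
$n$ are taken along $\omega$. Let $R_\infty=\lim R_n\in(0,\infty]$.

Let $\Omega$ be the set of sequences $x=(x_n)$ in $V$ with $d(o,x_n)=O(R_n)$,
with the pseudometric $d_\omega(x,y)=\lim d(x_n,y_n)/R_n$. We do not identify
points at distance zero, and we view $V$ as the set of constant sequences. By
volume doubling, balls in $\Omega$ are totally bounded. The group $\bN$ of
sequences $(g_n)$ in $N$ with $(g_no)\in\Omega$ acts on $\Omega$ by isometries.

For integers $L\ge1$ put
\[
Z_n(L)=[-L\tau_n,(1-1/L)\tau_n]\times B(o,LR_n).
\]
Call a sequence of functions $(v_n)$ \emph{admissible} if for each $L$ there is
$C_L$ such that, for $\omega$-almost every $n$, $v_n$ is a solution on $Z_n(L)$
with $|v_n|\le C_L$ there. Its \emph{limit} is
\[
U(t,x)=\lim v_n(t\tau_n,x_n),\qquad t<1,\ x\in\Omega .
\]
Let $\cH$ be the vector space of these limits, with the seminorms
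\[
|U|_L=\sup\{|U(t,x)|:\ -L\le t\le1-1/L,\ d_\omega(o,x)\le L\}.
\]
It is invariant under $U\mapsto U(\cdot-s,g\,\cdot)$ for $s\ge0$ and $g\in\bN$.

\begin{lemma}\label{space}
\begin{itemize}
\item[\rm(i)] Each $U\in\cH$ is locally Lipschitz. For $x,y\in\Omega$ with
$x_n\sim y_n$, the quantities
\[
\nabla U(x,y)=\lim R_n\big(v_n(0,y_n)-v_n(0,x_n)\big),\qquad
\dot U(x)=\lim\tau_n\Delta v_n(0,x_n)
\]
depend only on $U$, and are continuous linear functionals on $\cH$.
\item[\rm(ii)] Closed bounded subsets of $\cH$ are compact.
\item[\rm(iii)] Let $t_0<1$ and suppose that $U\ge0$ for $t\le t_0$. In that
range $U$ is non-decreasing in $t$, and $U(s,y)\le C(\rho)U(t,x)$ whenever
$d_\omega(x,y)<\rho$ and $1/\rho\le t-s\le\rho$.
\end{itemize}
\end{lemma}

\begin{proof}
By Proposition \ref{time} and Lemma \ref{gradient}, for each $L$ there is
$L'=L'(L,\tau_0)$ such that, for $\omega$-almost every $n$,
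\begin{equation}\label{lip}
\tau_n|\partial_tv_n(t,x)|+R_n|v_n(t,y)-v_n(t,x)|\le C\sup_{Z_n(L')}|v_n|
\end{equation}
for $(t,x)\in Z_n(L)$ and $y\sim x$. So $U$ is locally Lipschitz, and
$\lim v_n(t_n\tau_n,x_n)=U(\lim t_n,x)$ whenever $t_n$ stays in a compact subset
of $(-\infty,1)$. Choosing points where $|v_n|$ is largest, we get
\begin{equation}\label{unif}
\lim\ \sup_{Z_n(L)}|v_n|\le|U|_L .
\end{equation}
By \eqref{lip} and \eqref{unif}, both quantities in (i) are bounded by a
seminorm of $U$. They are linear in $(v_n)$, so (i) follows.

The same two estimates show that bounded subsets of $\cH$ are locally
equi-Lipschitz. By the Arzel\`a--Ascoli theorem, (ii) follows once $\cH$ is
shown to be complete. Let $U^j$ be the limit of $(v^j_n)$, with
$|U^{j+1}-U^j|_j<2^{-j}$. Let $j(n)$ be the largest $j\le n$ such that, for all
$i\le j$, the functions $v_n^i$ and $v_n^{i+1}$ are solutions on $Z_n(i)$ that
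differ there by at most $2^{-i}$. By \eqref{unif}, $\lim j(n)=\infty$. Moreover
$|v_n^{j(n)}-v_n^i|\le2^{1-i}$ on $Z_n(i)$ when $j(n)\ge i$. So $(v_n^{j(n)})$ is
admissible, with limit $\lim_jU^j$.

For (iii), fix $\varepsilon>0$ and $L$. Choosing points where $v_n$ is smallest,
we see that $v_n+\varepsilon>0$ on $Z_n(L)\cap\{t\le t_0\tau_n\}$ for
$\omega$-almost every $n$. Apply Remark \ref{chain}(ii) to $v_n+\varepsilon$.
Apply also Proposition \ref{time}, with radius an arbitrarily large multiple of
$R_n$. Then let $\varepsilon\to0$.
\end{proof}

For non-negative $U\in\cH$ put
$\ell(U)=\sup_{t<1}U(t,o)=\lim_{t\uparrow1}U(t,o)$. By Lemma \ref{space}, $\ell$
is additive and vanishes only at $0$, and
\[
\cK=\{U\in\cH:\ U\ge0,\ \ell(U)\le1\}
\]
is compact and convex. The third step is to find its extreme points.

\begin{lemma}\label{extreme}
Every non-zero extreme point of $\cK$ is a positive multiple of the limit of an
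admissible sequence of Floquet solutions.
\end{lemma}

\begin{proof}
Let $U$ be such a point, and the limit of $(v_n)$. Then $\ell(U)=1$, and the
additivity of $\ell$ shows that
\begin{equation}\label{minimal}
W\in\cH,\quad 0\le W\le CU\quad\Longrightarrow\quad W\in\R U .
\end{equation}

\emph{Time dependence.} By monotonicity and \eqref{minimal},
$U(\cdot-s,\cdot)=c(s)U$ for $s\ge0$. The function $c$ is continuous and
multiplicative, with $c(0)=1$. Hence $U(t,x)=e^{\kappa t}H(x)$ with
$\kappa\ge0$. Lemma \ref{space}(iii), iterated along geodesics, shows that $H>0$
and
\begin{equation}\label{loglip}
|\log H(x)-\log H(y)|\le C(1+d_\omega(x,y)).
\end{equation}

\emph{The group action.} Let $\mathbf K\subset\bN$ consist of the sequences in
$K$. Then $\bN/\mathbf K$ is nilpotent. Let
$\bN=\bN_1\supset\dots\supset\bN_{r+1}=\mathbf K$ be the preimage of its lower
central series. Elements $z\in\mathbf K$ move all points by a uniformly bounded
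distance. By \eqref{loglip} and \eqref{minimal}, $H\circ z=\chi(z)H$, where
$\chi$ is a bounded homomorphism to $(0,\infty)$. So $H$ is
$\mathbf K$-invariant.

Suppose that $H$ is $\bN_{j+1}$-invariant, and let $z\in\bN_j$. Write
$x\in\Omega$ as $gx'$ with $g\in\bN$ and all $x'_n\in F$. Then
$H(zx)=H(gzx')$, and $d_\omega(gzx',x)=d_\omega(zx',x')$ is bounded independently
of $x$. So again $H\circ z=\chi(z)H$, for a homomorphism $\chi$ on $\bN_j$ that
is trivial on $\bN_{j+1}$.

If $j\ge2$, then $\bN_j$ is generated modulo $\bN_{j+1}$ by commutators $[a,b]$
with $a\in\bN_{j-1}$ and $b\in\bN$. Modulo $\bN_{j+1}$ we have
$[a,b]^{l^2}\equiv[a^l,b^l]$, and the latter element moves $o$ by $O(l)$. By
\eqref{loglip}, $l^2|\log\chi([a,b])|=O(l)$. Hence $H$ is $\bN_j$-invariant.
Descending to $j=1$, we obtain
\begin{equation}\label{character}
U(t,gx)=\chi(g)U(t,x)\qquad\text{for all }g\in\bN .
\end{equation}

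\emph{The case $R_\infty<\infty$.} Every point of $\Omega$ agrees
$\omega$-almost everywhere with a constant sequence, and
$\partial_tU=R_\infty^2\Delta U$ on $V$. By \eqref{character}, $H=H(o)h_\xi$ and
$\kappa=R_\infty^2\lambda(\xi)$ for some $\xi\in\Xi$, as required.

\emph{The case $R_\infty=\infty$.} Now $H=H(o)$ on $V$, and $\chi=1$ on $N$. For
an edge $(x,y)$ of $V$ put $\varphi(x,y)=\nabla U(x,y)/H(o)$. Since $\nabla U$
depends only on $U$, \eqref{character} gives
\begin{equation}\label{equiv}
\nabla U(gx,gy)=\chi(g)\nabla U(x,y)=H(gx)\varphi(x,y),\qquad g\in\bN .
\end{equation}
In particular $\varphi$ is $N$-invariant. As a limit of gradients, it sums to
zero around closed paths. Thus $\varphi(x,y)=f(y)-f(x)$ for a Lipschitz function
$f$ on $V$ with $f(o)=0$, and $f(gx)=f(x)+\xi(g)$ for a homomorphism
$\xi:N\to\R$. It is bounded on $K$, so $\xi\in\Xi$.

There are finitely many $N$-orbits of oriented edges. So every sequence of edges
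$(x_n,y_n)$ with $(x_n)\in\Omega$ has the form $(g_nx,g_ny)$ for $\omega$-almost
every $n$. By \eqref{equiv},
\[
\lim\Big(R_n\log\frac{v_n(0,y_n)}{v_n(0,x_n)}-f(y_n)+f(x_n)\Big)=0 .
\]
Choosing the worst edge for each $n$ shows that this limit is uniform over the
edges of $B(o,LR_n)$. Summing along geodesics from $o$ gives
\[
H(x)=H(o)\lim e^{f(x_n)/R_n}.
\]

On the other hand, $\log h_{\xi/R_n}-f/R_n$ is $N$-invariant and tends to $0$ on
$F$, and $\tau_n\lambda(\xi/R_n)$ is bounded. So the Floquet solutions with
parameters $\xi/R_n$ form an admissible sequence, with limit
$e^{\kappa't}H/H(o)$ for some $\kappa'$. If $\kappa'\ne\kappa$, then one of the
functions $\pm(e^{\kappa t}-e^{\kappa't})H\in\cH$ is positive for $t<0$ and zero
at $t=0$. This contradicts Lemma \ref{space}(iii). Hence $\kappa'=\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{interior}]
Suppose that the claim fails. After translating, passing to a subsequence and
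choosing $o$ suitably, we have $\tau_n\ge\tau_0$, $L_n\to\infty$ and positive
solutions $u_n$ on $Q(\tau_n,o,L_nR_n)$ with
\[
u_n(\tau_n,o)=1,\qquad u_n(0,o)\ge1/e,\qquad
\tau_n\D_{\beta_*}u_n(0,o)>\varepsilon .
\]
By Remark \ref{chain}, $(u_n)$ is admissible and its limit $U^0$ lies in
$C_1\cK$. Since $U^0(t,o)>0$ for $t$ near $0$, Lemma \ref{space}(iii) gives
$U^0(0,\cdot)>0$.

For $U\in\cH$ with $U(0,\cdot)>0$ on $B(o,1)$, put
$\mathcal E(U)=\lim\tau_n\D_{\beta_*}v_n(0,o)$. If $R_\infty<\infty$, this equals
$R_\infty^2\D_{\beta_*}U(0,o)$. If $R_\infty=\infty$, it equals
\[
\frac{\beta_*}2\sum_yp(o,y)\Big(\frac{\nabla U(o,y)}{U(0,o)}\Big)^2
-\frac{\dot U(o)}{U(0,o)} .
\]
In both cases $\mathcal E$ is well defined and continuous, by Lemma
\ref{space}(i).

By the Krein--Milman theorem, $U^0$ is a limit of finite positive combinations
of extreme points of $\cK$. By Lemma \ref{extreme}, each of these combinations
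is the limit of a sequence of positive combinations of Floquet solutions. The
latter satisfy $\D_{\beta_*}\le0$, by \eqref{betastar} and Proposition
\ref{linear}. Hence $\mathcal E(U^0)\le0$. But $\mathcal E(U^0)\ge\varepsilon$, a
contradiction.
\end{proof}

\section{The Li--Yau inequality for arbitrary positive solutions}
\label{sec:local}

It remains to remove the assumption on the future of the solution. This needs
no symmetry. Let $V$ be any graph as in Section 2, let $\beta_1\in(0,1]$, and
consider the following hypotheses.

\begin{itemize}
\item[\textbf{(H0):}] There is $C_1\ge1$ such that every non-negative solution
on $Q(t,x,R)$ satisfies $u(t-s,x)\le C_1u(t,x)$ for $0\le s\le R^2/2$.
\item[\textbf{(H1):}] The conclusion of Theorem \ref{interior} holds with
$\beta_1$ in place of $\beta_*$.
\end{itemize}

\begin{theorem}\label{transfer}
Under {\rm\textbf{(H0)}} and {\rm\textbf{(H1)}}, $LY(\beta)$ holds for every
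$\beta\in(0,\beta_1)$.
\end{theorem}

This implies Theorem \ref{main}. Indeed, $\beta_*>0$ by Corollary
\ref{positive}, and the hypotheses hold with $\beta_1=\beta_*$ by Remark
\ref{chain}(i) and Theorem \ref{interior}. If $\beta\in(\beta_*,1]$, some Floquet
solution $u$ has $\D_\beta u(t,x)$ positive and independent of $t$ at some $x$.
So both parts of $LY(\beta)$ fail.

\subsection{Lemmata}

\begin{lemma}\label{apriori}
For $\beta<1$ there is $A_\beta\ge1$ such that, for $0<s\le1$, every positive
solution on $[t-s,t]\times B(x,1)$ satisfies
$\D_\beta u(t,x)\le A_\beta+\log(1/s)$.
\end{lemma}

\begin{proof}
Normalise so that $u(t,x)=1$. Put $v(\sigma)=\sum_yp(x,y)u(\sigma,y)$ and
$S=v(t)$. Since $v'\ge-v$, we have $\partial_tu(\sigma,x)\le v(\sigma)\le eS$ on
$[t-s,t]$. Hence $u(\cdot,x)\ge\frac12$ on $[t-s',t]$, where
$s'=\min\{s,1/(2eS)\}$. By \eqref{elem}, $u(t,y)\ge\alpha s'/(2e)$ for $y\sim x$.
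Therefore
\[
\D_\beta u(t,x)\le1-(1-\beta)S+\log\frac{2e}\alpha+\log(1+2eS)+\log\frac1s ,
\]
and the sum of the terms involving $S$ is bounded above.
\end{proof}

\begin{lemma}\label{triangle}
For each $A>0$ there is $C_2=C_2(\alpha,A)\ge1$ such that, if $f,g>0$ and
$\Psi(g/f)(x)\le a\le A$, then at $x$
\[
\Psi(g)\le C_2(\Psi(f)+a),\qquad\Psi(f)\le C_2(\Psi(g)+a).
\]
\end{lemma}

\begin{proof}
For $y\sim x$, the ratio $\rho=(g/f)(y)/(g/f)(x)$ has $\psi(\rho)\le A/\alpha$.
So it lies in a fixed compact subset of $(0,\infty)$, where
$\psi(\rho)\asymp(\rho-1)^2\asymp\psi(1/\rho)$. We have
\[
\psi(r\rho)=\psi(r)+\psi(\rho)+(r-1)(\rho-1).
\]
Also $(r-1)^2\le C\psi(r)$ for $r\le2$, and $r-1\le C\psi(r)$ for $r\ge2$. Hence
$\psi(r\rho^{\pm1})\le C(\psi(r)+\psi(\rho))$ for all $r>0$. Now sum over $y$.
\end{proof}

The last lemma says that a solution which is nearly extremal for $\D_\beta$ at
one time is nearly extremal at earlier times, with almost the same gradient.
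Fix $\beta<1$. For $R\ge1$, let $a(R)$ be the supremum of
$\max\{\D_\beta u(t,x),0\}$ over all $t,x$ and all positive solutions on
$Q(t,x,R)$. The function $a$ is non-increasing, and $a\le A_\beta$ by Lemma
\ref{apriori}. Put
\[
\delta=\frac\beta{4eC_1},\qquad\eta=\frac\delta2 .
\]

\begin{lemma}\label{persist}
Assume {\rm\textbf{(H0)}}. Let $R\ge2/\eta$ and $a'=a((1-\eta)R)$. Let $u$ be a
positive solution on $Q(0,x,R)$ with $\D_\beta u(0,x)\ge(1-\delta)a'$. If
$0\le s\le\eta^2R^2/8$ and $u(0,x)\le e\,u(-s,x)$, then
\[
\D_\beta u(-s,x)\ge\frac{a'}2,\qquad
\Psi\Big(\frac{u(-s,\cdot)}{u(0,\cdot)}\Big)(x)\le a' .
\]
\end{lemma}

\begin{proof}
Put $v=u(\cdot-s,\cdot)$. By \textbf{(H0)} on cylinders of radius $\eta R/2$,
both $v$ and $2C_1u-v$ are positive solutions on $Q(0,x,(1-\eta)R)$. Both
therefore satisfy $\D_\beta\le a'$ at $(0,x)$.

Let $\Lambda$ be the functional of Proposition \ref{linear} for $x$, $a'$ and
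$u(0,\cdot)$, applied at time $0$. Then $\Lambda(2C_1u-v)\ge0$, so
\[
\Lambda(v)\le2C_1\Lambda(u)\le2C_1\delta a'u(0,x).
\]
Dividing by $v(0,x)$, we find that at $(0,x)$
\[
(a'-\D_\beta v)+\beta\Psi(v/u)\le2eC_1\delta a'=\beta a'/2 .
\]
Both terms on the left are non-negative, which gives the two claims.
\end{proof}

\subsection{Proof of Theorem \ref{transfer}}

\begin{proof}
Fix $\beta<\beta'<\beta_1$. Let $C_2$ be given by Lemma \ref{triangle} with
$A=A_\beta$, and put
\[
\varepsilon=\frac{\beta'-\beta}{8C_2^2},\qquad
\tau_0=\frac{2\varepsilon}{A_{\beta'}} .
\]
Let $L$ be given by \textbf{(H1)} for these values, and let
$M=\max\{L^2,8A_\beta/\eta^2\}$. We claim that, for $R\ge2$ and
$a'=a((1-\eta)R)$,
\begin{equation}\label{step}
a(R)\le\max\{(1-\delta)a',\,M/R^2\}.
\end{equation}

Suppose not. Then $A_\beta\ge a'>M/R^2$, so $R^2>8/\eta^2$. There is also a
positive solution $u$ on some $Q(0,x,R)$ with $\D_\beta u(0,x)>(1-\delta)a'$.
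Put
\[
\Theta=\Psi(u)(0,x)+a',\qquad\tau=\frac1{C_2\Theta}.
\]
Then $\tau\le1/a'<R^2/M$, so $\tau\le\eta^2R^2/8$ and $L\sqrt\tau\le R$.

Call $s\in[0,\tau]$ \emph{good} if $u(0,x)\le e\,u(-s,x)$. For good $s$, Lemmas
\ref{persist} and \ref{triangle} give, at $(-s,x)$,
\begin{equation}\label{good}
\D_\beta u\ge a'/2,\qquad\Psi(u)\le C_2\Theta,\qquad
\Theta\le2C_2(\Psi(u)+a').
\end{equation}
In particular $\partial_t\log u=\beta\Psi(u)-\D_\beta u\le1/\tau$ there. So if
all of $[0,s]$ is good and $s<\tau$, then $u(0,x)<e\,u(-s,x)$. By continuity,
all of $[0,\tau]$ is good.

Now \eqref{good} gives, at $(-\tau,x)$,
\[
\D_{\beta'}u=\D_\beta u+(\beta'-\beta)\Psi(u)
\ge\frac{\beta'-\beta}2\big(a'+\Psi(u)\big)
\ge\frac{(\beta'-\beta)\Theta}{4C_2}=\frac{2\varepsilon}\tau .
\]
Since $\tau+1\le R^2$, Lemma \ref{apriori} bounds the left-hand side by
$A_{\beta'}$. Hence $\tau\ge\tau_0$. So \textbf{(H1)} applies to $u$ on
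$Q(0,x,L\sqrt\tau)$ and gives
\[
\D_{\beta'}u(-\tau,x)\le\D_{\beta_1}u(-\tau,x)\le\varepsilon/\tau .
\]
This contradiction proves \eqref{step}.

By Lemma \ref{iterate}, $a(R)\le C/R^2$ for $R\ge1$, which is part (a) of
$LY(\beta)$. For $t\ge2$, part (b) follows on taking $R^2=t/2$. For $t<2$, it
follows from Lemma \ref{apriori} with $s=t/2$.
\end{proof}

\end{document}
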